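\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\MHS}{{\rm MHS}}
\newcommand{\BH}{{\rm BH}}
\newcommand{\id}{{\rm id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mt}{\widetilde{M}}

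\begin{document}

\title[The Beilinson-Hodge conjecture for $H^2$]{On the Beilinson-Hodge
conjecture for $H^2$: a reduction to weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatzistamatiou proved that the cycle map
$$
H^2_M(X,\Q(2))\to \Hom_{\MHS}(\Q(-2),H^2(X,\Q))
$$
is onto whenever $X$ has a smooth compactification with
$\CH_0\otimes\Q=\Q$. We give a short proof by reducing to the description
of units and line bundles in Hodge theory. The argument applies to
$H^q_M(X,\Q(2))$ for every $q$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For a smooth complex variety $X$ and an integer $n\geq 1$, the
Beilinson-Hodge conjecture $\BH(X,n)$ predicts that every element of
$\Hom_{\MHS}(\Q(-n),H^n(X,\Q))$ is the class of an element of
$H^n_M(X,\Q(n))$.

The case $n=1$ is classical \cite[Proposition~2.12]{EV}. For larger $n$
there are results of Asakura and Saito on Noether-Lefschetz loci \cite{AS},
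and of Arapura and Kumar on semi-abelian varieties and products of curves
\cite{AK}. Chatzistamatiou \cite{Ch} proved $\BH(X,2)$ when a smooth
compactification of $X$ satisfies $\CH_0\otimes\Q=\Q$. He constructs coniveau
spectral sequences and compares three Gersten complexes in order to pass from
$X$ to its generic point, and from there to $H^3_M(Y,\Q(2))$ for a projective
model $Y$. He then shows that the regulator is injective on the decomposable
part of this group, which is the whole group by a theorem of Bloch and
Srinivas on $\mathcal{K}_2$-cohomology \cite[Theorem~3(i)]{BS}. De Jeu and
Lewis also express the obstruction to $\BH(X,2)$ through the Abel-Jacobi map
on $H^3_M(Y,\Q(2))$ \cite[Example~4.13 and \S6]{JL}.

The proof given here uses none of these steps. It rests on two facts.
First, the cycle map to absolute Hodge cohomology is bijective in weight one
for every effective motive $N$, provided that one works with polarizable
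Hodge structures. It is therefore bijective in weight two for $N(1)$
(Proposition~\ref{proposition-twists}). Second, under the hypothesis on zero
cycles, the reduced motive of $X$ is built from motives of the form $N(1)$
(Lemmas~\ref{lemma-open} and~\ref{lemma-diagonal}). Together they give the
theorem of \cite{Ch}, and its analogue in every degree.

\begin{thm*}[cf.~Theorem~\ref{main-thm}]
Suppose that the smooth connected complex variety $X$ has a smooth
compactification $\bar{X}$ for which
$\deg:\CH_0(\bar{X})\otimes\Q\to\Q$ is bijective. Then
$$
H^q_M(X,\Q(2))\to\Hom_{\MHS}(\Q(-2),H^q(X,\Q))
$$
is surjective for every $q$. In particular, $\BH(X,2)$ is true.
\end{thm*}

Both facts have precedents. The first is implicit in the work of
Barbieri-Viale and Kahn \cite{BK} and of Vologodsky \cite{Vo} on the Hodge
realization of the derived Albanese functor. The second is an idea from the
theory of birational motives of Kahn and Sujatha (\cite{KS1}, \cite{KS2});
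for Chow motives see also \cite[\S1]{Ch0} and \cite[Theorem~2.1]{Vi}. Our
contribution is the remark that they imply the theorem at once. We prove both
directly, without using these papers. From \cite{BS} we need only the
decomposition of the diagonal.

\section{Motives and the cycle map}

This section fixes notation and lists the standard results that we use.
Varieties are defined over $\CC$ and need not be quasi-projective.

\subsection{Geometric motives}

We write $DM_{gm}$ for Voevodsky's tensor triangulated category of geometric
motives over $\CC$ with rational coefficients. The Tate object $\Q(1)$ is
invertible in it. A smooth variety $V$ has a motive $M(V)$, covariant in $V$,
and
$$
H^q_M(V,\Q(p))=\Hom_{DM_{gm}}(M(V),\Q(p)[q]).
$$
A \emph{thick} subcategory is a strictly full triangulated subcategory which
is closed under direct summands. The \emph{effective} motives form the thick
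subcategory generated by the $M(V)$. It is stable under $N\mapsto N(1)$.

\begin{itemize}
\item[(M1)] The motives of smooth projective varieties already generate the
effective motives as a thick subcategory \cite[Corollary~3.5.5]{Vt}.
\item[(M2)] If $S\subset V$ is a smooth closed subvariety of pure
codimension $c$, then the cone of $M(V\setminus S)\to M(V)$ is $M(S)(c)[2c]$
\cite[Proposition~3.5.4]{Vt}.
\item[(M3)] Chow motives map to $DM_{gm}$ (\cite[Proposition~2.1.4]{Vt},
\cite[Lecture~20]{MVW}). Thus, for smooth projective $Z,Z'$ with $Z$ of pure
dimension $e$, a class in $\CH_{e+a-b}(Z\times Z')\otimes\Q$ defines a
morphism $M(Z)(a)[2a]\to M(Z')(b)[2b]$. This respects composition, and the
graph of $f:Z\to Z'$ gives $M(f)$.
\item[(M4)] The group $H^q_M(V,\Q(1))$ is naturally isomorphic to
$\OO(V)^*\otimes\Q$ for $q=1$ and to $\Pic(V)\otimes\Q$ for $q=2$. It is zero
for all other $q$ \cite[Corollary~4.2]{MVW}.
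\end{itemize}

\subsection{Absolute Hodge cohomology}

Throughout, $\MHS$ is the category of rational mixed Hodge structures whose
weight graded pieces are \emph{polarizable}. Beilinson \cite{Bei} attaches to
$V$ a complex $\underline{R\Gamma}(V,\Q)\in D^b(\MHS)$ with cohomology
$H^*(V,\Q)$. The Hodge realization is a triangulated tensor functor
$$
r:DM_{gm}\to D^b(\MHS)
$$
with $r(\Q(1))=\Q(1)$, and $r(M(V))$ is dual to $\underline{R\Gamma}(V,\Q)$,
naturally in $V$. It is due to Huber \cite{Hu} and Levine \cite{Le}. For the
version with polarizable Hodge structures see also \cite[\S2]{Vo},
\cite[\S7]{CG} and \cite{Tu}. Applying $r$ to morphisms gives the cycle map
$$
c:H^q_M(V,\Q(p))\to
H^q_{\HH}(V,\Q(p)):=\Hom_{D^b(\MHS)}(r(M(V)),\Q(p)[q]).
$$
Since $\Ext^i_{\MHS}=0$ for $i\geq 2$ \cite{Bei}, there is a natural exact
sequence
\begin{multline}\label{equation-ses}
0\to\Ext^1_{\MHS}(\Q,H^{q-1}(V,\Q)(p))\to H^q_{\HH}(V,\Q(p))\\
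\to\Hom_{\MHS}(\Q(-p),H^q(V,\Q))\to 0.
\end{multline}
Let $\bar{c}$ be the composite of $c$ with the surjection in
\eqref{equation-ses}. Then $\BH(V,n)$ says that $\bar{c}$ is onto for
$p=q=n$. The map $\bar{c}$ only records the effect of a morphism on
cohomology, and $\MHS$ is a full subcategory of the category of all mixed
Hodge structures. So our convention on polarizations does not change the
conjecture.

Nor does it change $\Ext^1(\Q,H)$ when $H\in\MHS$ has negative weights,
because the graded pieces of an extension are then $\Q$ and those of $H$.
Hence the following two groups are the usual ones, and they agree with
Deligne-Beilinson cohomology \cite[\S2]{Ja}. We obtain natural isomorphisms
\begin{align}
H^1_{\HH}(V,\Q(1))&\cong\OO(V)^*\otimes\Q
 &&\text{for $V$ smooth,}\label{equation-units}\\
H^2_{\HH}(Z,\Q(1))&\cong\Pic(Z)\otimes\Q
 &&\text{for $Z$ smooth and projective.}\label{equation-pic}
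\end{align}
The first is \cite[Proposition~2.12]{EV}. The second comes from the
exponential quasi-isomorphism $\Z(1)_{\mathcal{D}}\simeq\OO^*[-1]$
\cite[\S1]{EV} and GAGA.

\subsection{Decomposition of the diagonal}

Let $Y$ be a smooth connected projective variety of dimension $d$ with
$\CH_0(Y)\otimes\Q=\Q$, and let $y\in Y(\CC)$. By Bloch and Srinivas
\cite[Proposition~1]{BS}, there are a divisor $D\subset Y$ and a rational
$d$-cycle $\Gamma$ supported on $D\times Y$ such that
\begin{equation}\label{equation-diagonal}
[\Delta_Y]-[Y\times y]=\Gamma\quad\text{in }\CH_d(Y\times Y)\otimes\Q.
\end{equation}
We recall their argument. Choose a model $(Y_0,y)$ over a countable
algebraically closed field $k\subset\CC$, and a $k$-embedding of $K=k(Y_0)$
in $\CC$. The generic point and $y$ have the same class in
$\CH_0(Y)\otimes\Q$. Field extensions induce injections on rational Chow
groups, so they have the same class in $\CH_0(Y_{0,K})\otimes\Q$. Hence
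$[\Delta]-[Y_0\times y]$ vanishes on $U\times Y_0$ for some dense open
$U\subset Y_0$, and the localization sequence gives
\eqref{equation-diagonal}.

\section{Reduction to weight one}

\subsection{Tate twists of effective motives}

\begin{lemma}\label{lemma-weight-one}
If $Z$ is smooth and projective, then
$c:H^q_M(Z,\Q(1))\to H^q_{\HH}(Z,\Q(1))$ is bijective for every $q\in\Z$.
\end{lemma}

\begin{proof}
For $q\neq 1,2$. The source is zero by (M4). In \eqref{equation-ses}, the
$\Hom$ term vanishes because $H^q(Z,\Q)$ is pure of weight $q\neq 2$. The
$\Ext$ term is clearly zero if $q\leq 0$. If $q\geq 3$, consider an extension
$$
0\to H^{q-1}(Z,\Q)(1)\to E\to\Q\to 0
$$
in $\MHS$. Its left term is pure of weight $q-3$. For $q>3$ it is split by
$W_0E$. For $q=3$ it splits because $E$ is pure and polarizable.

For $q=1,2$. By (M4), \eqref{equation-units} and \eqref{equation-pic}, we may
regard $c$ as a natural endomorphism of the functor $\OO(-)^*\otimes\Q$ on
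smooth varieties, respectively of $\Pic(-)\otimes\Q$ on smooth projective
varieties. We check that it is a nonzero scalar.

Let $t$ be the coordinate on $\Gm$. The class $c(t)$ is trivial at the point
$1$, so it is a rational multiple of the class of $t$. Every unit is a
pull-back of $t$, so $c$ is a scalar for $q=1$. Likewise, $c$ multiplies the
class of $\OO_{\PP^n}(1)$ by a rational number, and restriction to a line
shows that this number is independent of $n\geq 1$. Pull-backs of these
bundles generate $\Pic(Z)$, so $c$ is a scalar for $q=2$. Neither scalar is
zero: the projections $M(\Gm)\to\Q(1)[1]$ and $M(\PP^1)\to\Q(1)[2]$ have
sections, so their realizations are nonzero.
\end{proof}

\begin{definition}
We call a motive $M\in DM_{gm}$ \emph{good} if
$$
r:\Hom_{DM_{gm}}(M,\Q(2)[q])\to\Hom_{D^b(\MHS)}(r(M),\Q(2)[q])
$$
is bijective for every $q\in\Z$.
\end{definition}

Shifts and direct summands of good motives are good. By the five lemma, if
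two terms of a distinguished triangle are good, then so is the third. Thus
the good motives form a thick subcategory.

\begin{proposition}\label{proposition-twists}
For every effective motive $N$, the motive $N(1)$ is good.
\end{proposition}

\begin{proof}
The motives $N$ for which $N(1)$ is good form a thick subcategory. By (M1) we
may therefore assume that $N=M(Z)$ with $Z$ smooth and projective. Twisting
by $\Q(-1)$ is an autoequivalence of $DM_{gm}$ and of $D^b(\MHS)$, and it
commutes with the tensor functor $r$. It identifies the map
$$
\Hom(M(Z)(1),\Q(2)[q])\to\Hom(r(M(Z)(1)),\Q(2)[q])
$$
with the bijection of Lemma~\ref{lemma-weight-one}.
\end{proof}

\subsection{Reduced motives}

For $V$ smooth and connected, let $\Mt(V)$ be the fibre of the morphism
$M(V)\to M(\Spec\,\CC)=\Q$. Any point $v\in V(\CC)$ gives a splitting
$$
M(V)=\Q\oplus\Mt(V).
$$
The projector onto $\Q$ is induced by the constant map $V\to V$ with value
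$v$.

\begin{lemma}\label{lemma-open}
Let $U$ be a dense open subset of a smooth connected variety $V$. Then
$\Mt(U)$ is good if and only if $\Mt(V)$ is good.
\end{lemma}

\begin{proof}
Stratify $V\setminus U$ by its iterated singular loci. This gives open
subsets $U=U_0\subset\dots\subset U_m=V$ such that each
$U_i\setminus U_{i-1}$ is smooth and connected. So we may assume that
$S=V\setminus U$ is smooth and connected, of codimension $c\geq 1$.

Split off $\Q$ from $M(U)$ and $M(V)$ by means of the same point of $U$. By
(M2), the cone of $\Mt(U)\to\Mt(V)$ is $M(S)(c)[2c]$. Since $c\geq 1$, this
cone is good by Proposition~\ref{proposition-twists}.
\end{proof}

\begin{lemma}\label{lemma-diagonal}
If $Y$ is a smooth connected projective variety with
$\CH_0(Y)\otimes\Q=\Q$, then $\Mt(Y)$ is good.
\end{lemma}

\begin{proof}
We may assume that $d=\dim Y>0$. Take $y$, $D$ and $\Gamma$ as in
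\eqref{equation-diagonal}, so that $\Gamma$ is the projector of $M(Y)$ onto
$\Mt(Y)$. Let $Z$ be the disjoint union of projective resolutions of the
components of $D$, and let $f:Z\to Y$ be the induced map. As
$Z\times Y\to D\times Y$ is proper and surjective, we have
$\Gamma=(f\times\id)_*\beta$ for some $\beta\in\CH_d(Z\times Y)\otimes\Q$.
Let $\alpha\in\CH_{d-1}(Y\times Z)$ be the transposed graph of $f$. By (M3)
we get morphisms
$$
M(Y)\xrightarrow{\alpha}M(Z)(1)[2]\xrightarrow{\beta}M(Y),
$$
whose composite is $(f\times\id)_*\beta=\Gamma$
\cite[Proposition~16.1.1]{Fu}. Hence $\Mt(Y)$ is a direct summand of
$M(Z)(1)[2]$, which is good by Proposition~\ref{proposition-twists}.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main-thm}
Suppose that the smooth connected variety $X$ has a smooth compactification
$\bar{X}$ for which $\deg:\CH_0(\bar{X})\otimes\Q\to\Q$ is bijective. Then
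$\Mt(X)$ is good, and
$$
\bar{c}:H^q_M(X,\Q(2))\to\Hom_{\MHS}(\Q(-2),H^q(X,\Q))
$$
is surjective for every $q$. In particular, $\BH(X,2)$ is true.
\end{thm}

\begin{proof}
Choose a dense affine open subset $U\subset X$ and a smooth projective
compactification $Y$ of $U$. The group $\CH_0$ is a birational invariant of
smooth complete varieties \cite[Example~16.1.11]{Fu}, so
$\CH_0(Y)\otimes\Q=\Q$. By Lemma~\ref{lemma-diagonal}, $\Mt(Y)$ is good.
Applying Lemma~\ref{lemma-open} to $U\subset Y$ and then to $U\subset X$, we
find that $\Mt(X)$ is good.

Now split $M(X)=\Q\oplus\Mt(X)$, so that
$$
H^q_{\HH}(X,\Q(2))=
H^q_{\HH}(\Spec\,\CC,\Q(2))\oplus\Hom(r(\Mt(X)),\Q(2)[q]).
$$
By \eqref{equation-ses}, this group maps onto
$\Hom_{\MHS}(\Q(-2),H^q(X,\Q))$. The first summand maps to zero, because
$\Hom_{\MHS}(\Q(-2),H^q(\Spec\,\CC,\Q))=0$. The second lies in the image of
$c$, because $\Mt(X)$ is good. Thus $\bar{c}$ is surjective.
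\end{proof}

\begin{remark}
That $\Mt(X)$ is good means that the cycle map induces isomorphisms
$$
\frac{H^q_M(X,\Q(2))}{H^q_M(\Spec\,\CC,\Q(2))}\xrightarrow{\ \cong\ }
\frac{H^q_{\HH}(X,\Q(2))}{H^q_{\HH}(\Spec\,\CC,\Q(2))}
\quad\text{for all $q$.}
$$
For projective $X$ and $q=3,4$, these are rational forms of results of Bloch
and Srinivas on $H^1(X,\mathcal{K}_2)$ and $\CH^2(X)$ \cite{BS}.
\end{remark}

\begin{remark}
Polarizations allow us to apply the five lemma without keeping track of
degrees. In the category of all mixed Hodge structures,
$H^3_{\HH}(Z,\Q(1))$ would be the cokernel of
$H^2(Z,\Q(1))\to H^2(Z,\OO_Z)$. Lemma~\ref{lemma-weight-one} would then fail
for $q=3$ as soon as $H^2(Z,\OO_Z)\neq 0$.
\end{remark}

\end{document}
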